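# Pseudodeterministic Minimum Cut from $\Theta(\sqrt{\log n})$ Calls to a Randomized Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwala and Varma showed that a canonical global minimum cut can be found with $O(\log n\log\log n)$ calls to any randomized minimum cut algorithm. Their reduction never reads the graph, so it applies across models of computation. We find the same cut with $O(\sqrt{\log n})$ calls, by a reduction of the same kind, and prove that this is optimal for that cut. For every other consistent way of breaking ties, such reductions need $\Omega(\log\log n)$ calls, and deterministic ones need $\Omega(\log n/\log\log n)$.

## 1 Introduction

A randomized search algorithm may return a different solution each time it is run. Following Gat and Goldwasser [GG11], it is *pseudodeterministic* if on every input it returns one fixed solution with probability at least $2/3$. A basic question about a search problem is how many runs of an arbitrary randomized algorithm are needed to obtain this guarantee. We study it for global minimum cut.

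### 1.1 Pseudodeterministic Global Minimum Cut Algorithm

Let $G$ be a weighted undirected graph with $n$ vertices and $m$ edges. Agarwala and Varma [AV26] showed that one call to a randomized algorithm gives a canonical minimum $s$-$t$ cut, and that $O(\log n\log\log n)$ calls give a canonical global minimum cut. Their reduction is *oblivious*: it only adds light edges and examines the cuts that come back (Definition 5). Its output, which we call $T^*$, is defined as follows. Fix a vertex $s$, keep the minimum cuts whose side avoiding $s$ is smallest, and choose the one with the highest-numbered vertex on that side.

Later work designs algorithms for particular models. Kenneth-Mordoch [KM26] built a tie-breaking rule into the $O(m\log^2 n)$-time algorithm of [GMW24], and matched the randomized streaming and cut-query bounds for unweighted graphs. Gholami and Hajiaghayi [GH26] gave a randomized algorithm running in nearly $O(m)$ time, and the preprint [Pre26] announces deterministic linear time. We therefore claim no sequential record. Our subject is the cost of a reduction that works for every algorithm without reading the graph. There we know of no improvement on [AV26].

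**Theorem 1.** *Let $\mathcal A$ find a global minimum cut with probability at least $2/3$, and let $0<\delta\le 1/3$. There is an oblivious reduction that outputs $T^*$ with probability at least $1-\delta$ after*
$$O\big(\sqrt{\log n}+\log(1/\delta)\big)$$
*calls to $\mathcal A$. Each call adds one star and enlarges the weights by a factor polynomial in $n$. In particular, running time $t(n,m)\ge n+m$ for $\mathcal A$ gives a pseudodeterministic algorithm with running time $O(t(n,m+n)\sqrt{\log n})$.*

This is optimal, and we determine the effect of allowing larger weights.

**Theorem 2.** *Let $8\log n\le b\le n$. If the added edges may have weights up to $2^b$, the number of calls that an oblivious reduction needs to compute $T^*$ is*
$$\Theta\Big(\min\Big\{\sqrt{\log n},\ \frac{\log n}{\log b}\Big\}\Big).$$

The lower bound also holds for the canonical cut of [KM26]. One might hope that another canonical cut can be found with a constant number of calls, as for $s$-$t$ cuts. Call a rule $\phi$ for choosing a minimum cut *consistent* if $\phi(G')=\phi(G)$ whenever the minimum cuts of $G'$ are among those of $G$ and include $\phi(G)$. Choosing the first minimum cut in any fixed order is consistent.

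**Theorem 3.** *Let $\phi$ be consistent and $\log n\le b\le n$. An oblivious reduction computing $\phi$ with added weights up to $2^b$ needs*

1. *$\Omega(\log(\log n/\log b))$ calls;*
2. *$\Omega(\log n/\log b)$ calls, if it uses no randomness other than that of $\mathcal A$.*

For polynomial weights these bounds are $\Omega(\log\log n)$ and $\Omega(\log n/\log\log n)$. The reduction of [AV26] is of the second kind, so Theorem 1 needs its own randomness. We do not know whether some other consistent rule allows $o(\sqrt{\log n})$ calls, and we prove no lower bound for inconsistent rules.

### 1.2 Streaming, Cut Query, and Parallel Models

As in [AV26], the reduction carries over to other models. Weights here are polynomially bounded.

**Corollary 4.** *Global minimum cut in weighted graphs has the following pseudodeterministic algorithms.*

1. ***Streaming:*** *$O(\log^{3/2}n)$ passes and $\tilde O(n)$ space in dynamic streams.*
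2. ***Cut query:*** *$O(\sqrt{\log n})$ times the number of queries of any randomized algorithm.*
3. ***Parallel:*** *$O((m+n)\log^{5/2}n)$ work and polylogarithmic depth.*

The reduction of [AV26] gives $O(\log^2n)$ passes, overhead $O(\log n\log\log n)$, and $O((m+n)\log^3n\log\log n)$ work, respectively.

### 1.3 Our Techniques

The smallest minimum cuts are pairwise disjoint, and one call maximizes a linear function over them. We keep the best cut found so far, and call a set *live* if it would beat that cut.

If few sets are live, we sample one uniformly, which halves their number with constant probability. The difficulty is that linear functions favor sets with many relevant vertices. Shifted Cauchy weights remove this bias, by the stability property familiar from Indyk's sketches [Ind06].

If many sets are live, we mark vertices so sparsely that no set receives two marks, in the spirit of [VV86]. One call then finds the best of many marks and discards all but a small fraction of the relevant vertices. The few sets that are large enough to collect two marks are disqualified at random. With $2^{\Theta(\sqrt{\log n})}$ as the boundary between few and many, each regime takes $O(\sqrt{\log n})$ calls. A walk with backtracking, as in noisy search [FRPU94], absorbs the errors of $\mathcal A$.

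The lower bound in Theorem 2 uses round elimination [MNSW98, SV08]. It must also handle the fact that every call reveals an entire set. Theorem 3 rests on an entropy minimization that combines the entropic view of Brascamp–Lieb inequalities [CC09] with the spreadness arguments of [GPW17, ALWZ21]. Related lower bounds for finding an element of a single hidden set appear in [GGMW20, CS21].

### 1.4 Organization

Section 2 fixes the model. Section 3 treats large weights, and Section 4 proves Theorem 1. Section 5 proves the lower bounds. Section 6 gives the implementations.

## 2 Preliminaries

Let $V=\{0,\dots,n-1\}$ and $s=0$. We assume that $n$ is large, and $\log$ has base two. A *cut* is a nonempty set $T\subseteq V\setminus\{s\}$. Its weight $w(T)$ is the total weight of the edges leaving it. Weights are nonnegative integers. For a function $\gamma$ on vertices, $\gamma(T)=\sum_{v\in T}\gamma(v)$.

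A *perturbation* is a weighted graph $H$ on $V$, with cut function $h$ and total weight $|H|$. The *stitched graph* has weights $(|H|+1)w+h$. Its minimum cuts are the minimum cuts of $G$ that minimize $h$.

**Definition 5.** An *oblivious reduction* is a randomized procedure that is given $n$ but not $G$. In each call it chooses a perturbation with at most $n^{3/2}$ edges and weights at most $2^b$. It receives the cut $T$ that $\mathcal A$ returns on the stitched graph, together with $w(T)$. It *computes* $\phi$ if it outputs $\phi(G)$ with probability at least $2/3$, for every $G$ and every $\mathcal A$ with success probability at least $2/3$.

Let $\mathcal T$ be the family of minimum cuts of least cardinality.

**Fact 6** ([AV26]). *The members of $\mathcal T$ are pairwise disjoint.*

*Proof.* If two members intersect, submodularity makes their intersection a minimum cut. Minimality then makes them equal. ∎

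Thus $T^*$ is the unique cut that lexicographically minimizes $(w(T),|T|,-\max T)$. We call a cut *better* than another if this triple is smaller.

**Probes.** Let $\gamma$ be an integer function with $|\gamma|\le Q$, where $Q\ge1$. Give each edge $sv$ the perturbation weight $2nQ-\gamma(v)$. Then $h(T)=2nQ|T|-\gamma(T)$, so the minimum cuts of the stitched graph are the members of $\mathcal T$ maximizing $\gamma(T)$. A *probe with $\gamma$* makes this call five times and keeps the answer of least stitched weight. For every $\gamma$ it is *exact*, meaning that it returns such a maximizer, with probability at least $0.99$.

**The incumbent.** Both of our algorithms start with $O(\log(1/\delta))$ probes with $\gamma=0$ and take the best answer as the *incumbent*. It lies in $\mathcal T$ with probability at least $1-\delta/2$, and we condition on this. The incumbent is only replaced by a better cut, so it stays in $\mathcal T$.

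The *window* $W$ is the set of vertices larger than every vertex of the incumbent. It can only shrink. For $T\in\mathcal T$ put $c_T=|T\cap W|$, and call $T$ *live* if $c_T>0$. The incumbent is $T^*$ exactly when no set is live.

## 3 Warm-up: Large Weights

**Proposition 7.** *If $\log^5n\le b\le n$, then $O(\log n/\log b+\log(1/\delta))$ calls find $T^*$ with probability at least $1-\delta$.*

*Proof.* Write the vertices in base $B=\lfloor\sqrt b\rfloor$, using $D=\lceil\log_Bn\rceil$ digits. Let $x$ be the largest vertex of the incumbent. Classify each $v\in W$ by the first position where it differs from $x$ and by its digit there. This splits $W$ into at most $BD$ intervals. Probe with $\gamma=n^j$ on the $j$-th interval from the left and $\gamma=0$ outside $W$. The added weights are at most $3n^{BD+1}\le2^b$.

Suppose some set is live. An exact answer then has its largest vertex in the last interval met by $\bigcup\mathcal T$, which is the interval containing $\max T^*$. So the common prefix of $x$ and $\max T^*$ gains a digit. It never loses one. Hence $D$ exact probes suffice, and a Chernoff bound finishes the proof. ∎

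## 4 Pseudodeterministic Global Minimum Cut

For $\rho\ge1$ define the potential
$$\Psi(\rho)=\sum_{T\in\mathcal T}\frac{c_T}{c_T+\rho}.$$
It never increases when the window shrinks. We give one procedure that tests $\Psi$ and two that reduce it.

A *Cauchy probe with shift $a$*, for an integer $1\le a\le n$, draws independent standard Cauchy variables $C_v$. It uses $\gamma(v)=C_v-a$ on $W$ and $\gamma=0$ elsewhere. An average of independent standard Cauchy variables is standard Cauchy. So, by Fact 6,
$$\gamma(T)=c_T(C_T-a)\qquad\text{for live }T,$$
where the $C_T$ are independent standard Cauchy variables. For $z\ge1$,
$$\frac1{4z}\le\Pr[C_T>z]=\frac{\arctan(1/z)}{\pi}\le\frac1{3z}.\tag{1}$$

To obtain integers, truncate each $C_v$ at $\pm n^3$, approximate it within $n^{-3}$ by a multiple of $n^{-3}$, and scale by $n^3$. The added weights are then at most $n^8$. We only compare the $C_T$ with fixed thresholds. Their density is bounded, so with probability $1-o(1)$ no comparison is affected. The constants below leave room for this error.

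**Lemma 8 (testing).** *Let $1\le A\le n$ be an integer. There is a test with $O(1)$ probes and error at most $0.05$ that accepts if $\Psi(\rho)\le A$ and rejects if $\Psi(\rho)\ge4A$.*

*Proof.* Make a Cauchy probe with shift $A$. A live set has $\gamma(T)>A\rho$ exactly when $C_T>A(c_T+\rho)/c_T$. By (1) and independence, the probability that some set does so lies between $1-e^{-\Psi(\rho)/(4A)}$ and $\Psi(\rho)/(3A)$.

Thus the answer to the probe has $\gamma(T)>A\rho$ with probability at most $0.35$ in the first case and at least $0.6$ in the second. Take a majority over constantly many probes. ∎

**Lemma 9 (halving).** *Let $1\le A\le n/4$ be an integer, and suppose $\Psi(1)\le4A$. With probability at least $0.01$, one Cauchy probe with shift $4A$ leaves fewer than $A/2$ live sets.*

*Proof.* Each live set contributes at least $1/2$ to $\Psi(1)$, so at most $8A$ sets are live. We may assume that at least $A/2$ are. By (1), each has $\gamma(T)>0$ independently, with a common probability $p\in[\frac1{16A},\frac1{12A}]$.

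Consider the $\lceil A/2\rceil$ live sets with the largest maxima. With probability at least
$$\lceil A/2\rceil\,p\,(1-8Ap)\ge1/96,$$
one of them is the only set with $\gamma(T)>0$. An exact probe returns that set. Once it becomes the incumbent, at most $\lceil A/2\rceil-1$ sets are live. ∎

The next lemma is the source of the speed-up.

**Lemma 10 (skipping).** *Let $\rho\ge R\ge2$ and $A\ge100R^2$ be powers of two, and suppose $\Psi(\rho)\le A$. There is a probe after which $\Psi(\rho/R)\le3A$ with probability at least $0.1$.*

*Proof.* Put $M=\rho A/R$ and $p=1/M$. Independently, *mark* each vertex of $W$ with probability $p$ and *poison* it with probability $1/\rho$. Probe with
$$\gamma(v)=\begin{cases}-n^2&\text{if $v$ is poisoned,}\\ v&\text{if $v$ is marked and not poisoned,}\\ 0&\text{otherwise.}\end{cases}$$
A set is *clean* if it has no poisoned vertex. Every other set has $\gamma(T)<0$.

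Call $T\in\mathcal T$ *light* if $c_T\le\rho$, and let $L$ consist of the vertices of $W$ in light sets. Each set that is not light contributes more than $1/2$ to $\Psi(\rho)$, so there are at most $2A$ of them. If the new window contains at most $M$ vertices of $L$, then
$$\Psi(\rho/R)\le2A+\frac{M}{\rho/R}=3A.$$
We may therefore assume $|L|>M$. Let $L_0$ be the $M$ largest vertices of $L$.

A light set is clean with probability at least $(1-1/\rho)^\rho\ge1/4$. Since $p\rho\le1$, it has a mark in $L_0$ with probability at least $p|T\cap L_0|/2$. The sets are disjoint and $p|L_0|=1$. Hence some clean set has a mark in $L_0$ with probability at least $1-e^{-1/8}>0.117$.

On the other hand, the probability that some clean set has two marks is at most
$$\sum_{T\in\mathcal T}\tfrac12(pc_T)^2e^{-c_T/\rho}\le(p\rho)^2\,\Psi(\rho)\le\frac{R^2}{A}\le0.01.$$
Here we used $\frac12y^2e^{-y}\le y/(1+y)$ with $y=c_T/\rho$.

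Suppose the first event occurs and the second does not. Then an exact probe returns the clean set with the largest mark, and that mark is at least $\min L_0$. The new window contains fewer than $M$ vertices of $L$. This happens with probability at least $0.107\cdot0.99>0.1$. ∎

We now arrange these steps in levels. Let $\ell=\lceil\sqrt{\log n}\rceil$ and $R=2^\ell$, and define
$$(\rho_t,A_t)=\begin{cases}\big(R^{\ell-t},\ 2^{2\ell+7+4t}\big)&\text{for }0\le t\le\ell,\\ \big(1,\ \max\{A_{t-1}/2,\,1\}\big)&\text{for }t>\ell.\end{cases}$$
Then $A_t\le2^{6\ell+7}\le n/4$ for all $t$, and $A_t=1$ for $t\ge7\ell+7$.

Level $t$ is *secured* if $\Psi(\rho_t)\le A_t$. A secured level stays secured. Level $0$ is always secured, because $\rho_0\ge n$.

**Algorithm 1: Pseudodeterministic global minimum cut**

1. Find an incumbent as in Section 2, and set $t=0$.
2. Repeat the following $N$ times, keeping the window fixed within each iteration.
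   - Run the test of Lemma 8 with $\rho=\rho_t$ and $A=A_t$.
   - If it rejects, set $t=\max\{t-1,0\}$.
   - If it accepts, make 300 independent probes. For $t<\ell$ use Lemma 10 with $\rho=\rho_t$ and $A=4A_t$. For $t\ge\ell$ use Lemma 9 with $A=A_t$. Update the incumbent with the answers, and increase $t$ by one.
3. Output the incumbent.

*Proof of Theorem 1.* Call an iteration *good* if its test does not err and, in case it accepts, the conclusion of the lemma used holds afterwards. An acceptance without error means $\Psi(\rho_t)<4A_t$, which gives that lemma's hypothesis. So, whatever the past, an iteration is good with probability at least $1-0.05-0.99^{300}>0.9$.

A good accepting iteration at level $t$ secures level $t+1$. For $t<\ell$ it gives $\Psi(\rho_{t+1})\le12A_t\le A_{t+1}$. For $t\ge\ell$ it leaves fewer than $A_t/2$ live sets, so $\Psi(1)\le A_{t+1}$. If $t\ge7\ell+7$, it leaves no live set.

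For the analysis, maintain a stack of $t$ tokens. When $t$ increases, push a white token if the iteration is good and a black one otherwise. When $t$ decreases, pop a token. A white token at height $j$ implies that level $j$ is secured. Let the *score* be the number of white tokens minus the number of black ones.

A good iteration that accepts pushes a white token. A good iteration that rejects occurs at an unsecured level, so it pops a black token. Thus every good iteration raises the score by one. Any other iteration lowers it by at most one.

By Hoeffding's inequality, at most $N/4$ iterations fail to be good, except with probability $e^{-0.045N}$. The final score is then at least $N/2$, so there is a white token at height at least $N/2$. Choose $N=O(\ell+\log(1/\delta))$ with $N\ge14\ell+16$ and $e^{-0.045N}\le\delta/2$. That token was pushed by a good iteration at a level $t\ge7\ell+7$, after which the incumbent was $T^*$.

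Each iteration makes $O(1)$ calls, which proves the bound on calls. The running time is treated in Section 6. ∎

Theorem 1 and Proposition 7 together give the upper bound in Theorem 2.

**Remark.** The graph was used only through Fact 6 and the probes. Theorem 1 therefore also applies to hypergraph cuts, and to minimizing any integer-valued submodular function over nonempty sets, given an algorithm that allows a linear term to be added.

## 5 Lower Bounds

Throughout this section $b$ is an integer with $\log n\le b\le n$. Write $\deg_H$ for weighted degree. Entropy $\mathrm{Ent}$ and relative entropy $\mathrm{KL}$ are in nats.

Given a nonempty family $\mathcal F$ of disjoint cuts, define a tree $G_{\mathcal F}$ as follows. Span each member, and also the set of remaining vertices, by a path with edges of weight $2$. Attach each member to $s$ by one edge of weight $1$. The minimum cuts of $G_{\mathcal F}$ are exactly the members of $\mathcal F$. We write $\phi(\mathcal F)$ for $\phi(G_{\mathcal F})$.

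Our families come with an ordering, and each call is answered by the first member that minimizes $h$. For each ordered family, some error-free $\mathcal A$ behaves this way.

### 5.1 The Cut $T^*$

We first analyze a game on matrices. Fix an integer $B$. Define a distribution $\mathcal D_d$ on $0/1$ matrices with $2^d$ rows and $B^d$ columns. The distribution $\mathcal D_0$ gives the matrix $(1)$. For $d\ge1$, split the columns into $B$ consecutive blocks and choose a block $i$ uniformly.

- In block $i$, place the rows of a matrix $Y\sim\mathcal D_{d-1}$ by a uniformly random injection. The other half of the rows are zero in this block. Let $X_u$ be row $u$ of the block. Its law $\mu$ does not depend on $u$.
- In each block before $i$, every row receives an independent sample of $\mu$. We call these entries *noise*.
- All blocks after $i$ are zero.

By induction, the last nonzero column contains a single $1$. Its row is the *leader*, and it is the row that receives the leader of $Y$.

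In each round, a player chooses $\beta$ linear forms for each row and learns their values. The player then chooses one row and sees all of it. Each form takes at most $e^\Lambda$ values on $0/1$ vectors. The player wins by seeing the leader. Let $p(d,q,\beta)$ be the best winning probability in $q$ rounds, so that $p(d,0,\beta)=0$.

**Lemma 11.** *For $d,q\ge1$,*
$$p(d,q,\beta)\le\tfrac12\,p(d-1,q-1,2\beta)+\tfrac12\,p(d-1,q,2\beta)+\sqrt{2^d\beta\Lambda/B}.$$

*Proof.* Fix a deterministic player. The vector of first-round values for row $u$ is $S_u=N_u+L_u(X_u)$, where $N_u$ comes from the noise and $L_u$ is the part of the forms on block $i$.

Let $e_{u,j}$ be the entropy of this vector when blocks $1,\dots,j$ of the row hold independent samples of $\mu$ and the rest are zero. For fixed $i$, the mutual information of $S_u$ and $X_u$ is $e_{u,i}-e_{u,i-1}$. Averaging over $i$, the sum telescopes and gives
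$$I(S_u;X_u\mid i)\le\beta\Lambda/B.$$

Consider a modified experiment. Given $i$, draw the $S_u$ independently from their marginal laws, and independently of $Y$ and its placement. Then draw the noise of each row conditioned on $N_u=S_u-L_u(X_u)$, or arbitrarily if this is impossible. The player receives the $S_u$ in the first round.

In the true experiment, the $S_u$ are independent given $i$, $Y$ and its placement, and $S_u$ then depends only on $X_u$. So the relative entropy of the true experiment from the modified one is $\sum_uI(S_u;X_u\mid i)$. By Pinsker's inequality, their statistical distance is at most $\sqrt{2^d\beta\Lambda/B}$.

A player for $Y$ can simulate the modified experiment. It samples $i$, the placement and the $S_u$, which determine the first row $u$ to be seen.

- With probability $1/2$, row $u$ receives no row of $Y$, and the simulator knows that $X_u=0$.
- Otherwise, it spends one round to see $X_u$.

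The case is independent of $Y$. In both cases the simulator can now sample the noise of row $u$ and complete the first round.

In its next round, it asks the block-$i$ parts of both the first-round and the second-round forms, which makes $2\beta$ forms per row. It then knows every $L_v(X_v)$ and samples all remaining noise. From there on it simulates round for round. It uses $q-1$ rounds in the first case and $q$ in the second, and it wins whenever the simulated player does. ∎

The product $2^d\beta$ is unchanged along this recursion, so
$$p(d,q,1)\le\Pr[\mathrm{Bin}(d,\tfrac12)<q]+d\sqrt{2^d\Lambda/B}.\tag{2}$$

*Proof of the lower bound in Theorem 2.* Let $d$ be the largest integer with $d(d+\log b)\le(\log n)/100$. We may assume that $d$ exceeds any fixed constant, since one call is always necessary. Then $d=\Theta(\min\{\sqrt{\log n},\log n/\log b\})$.

Suppose a reduction makes $q\le d/4-1$ calls. Put $\Lambda=4b$ and $B=8^d\Lambda$. By (2), a player with $q+1$ rounds wins with probability at most $e^{-d/8}+d2^{-d}<1/2$. We construct a better player.

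The matrix $Z\sim\mathcal D_d$ has $K=2^d$ rows and $B^d\le n^{0.05}$ columns. For each row $u$, column $x$ and bit $z$, reserve a separate group of $\lceil n^{0.9}\rceil$ vertices other than $s$. Place the groups with $z=1$ after all the others, in increasing order of $x$. The player privately picks a uniform vertex $v_{u,x,z}$ from each group. Define
$$T_u=\{v_{u,x,Z_{u,x}}:\ x\text{ a column}\}.$$
These sets are disjoint and of equal size. For their family, $T^*$ is the set of the leader.

The player runs the reduction and answers a perturbation $H$ as follows. For a row already seen, it computes $h(T_u)$ directly. For any other row it asks for $\sum_{v\in T_u}\deg_H(v)$. This is a known constant plus a linear form in row $u$, and it takes at most $2n^22^b+1\le e^\Lambda$ values. The player sees the first row of least value and returns its set. In one extra round, it sees the row of the set that the reduction outputs.

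The simulation is faithful unless some perturbation has an edge inside the set of an unseen row. Fix $Z$ and the coins of the reduction. For a fixed sequence of previously returned rows, the next perturbation depends only on the vertices picked for those rows. It has an edge inside the set of a given other row with probability at most $n^{3/2}/n^{1.8}$. There are at most $K^{q+1}\le n^{0.01}$ choices of a sequence and another row. Hence the player wins with probability at least $2/3-o(1)$, a contradiction. ∎

On these instances the rule of [KM26] is the same as ours with the vertex order reversed, so the bound applies to it too.

### 5.2 A Flattening Lemma

For an arbitrary consistent rule, the hard instance must be adapted to the reduction. The next lemma groups objects into tuples on which a given random linear function reveals little. We extend functions to tuples by summation, and write $f(\xi)$ for the image of a distribution $\xi$.

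**Lemma 12.** *Let $\mu$ be a distribution on a finite set $\Omega$, and let $f:\Omega\to\{0,\dots,n^32^b\}$ be a random function. Let $\lambda\ge1$ be an integer with $g:=24\lambda b\le n$. There is a distribution $\nu$ on $\Omega^g$ with the following properties.*

1. *$\nu\le e^g\mu^g$ pointwise.*
2. *Its one-coordinate marginals are at most $e\mu$, and its two-coordinate marginals are at most $e^2\mu^2$.*
3. *For every $r$ and every distribution $\xi$ on $(\Omega^g)^r$, with $f$ applied to each of the $r$ tuples,*
$$\mathbb E_f\,\mathrm{KL}\big(f(\xi)\,\|\,f(\nu)^r\big)\le\mathrm{KL}(\xi\,\|\,\nu^r)/\lambda.$$

*Proof.* For $0\le t\le g$ and a distribution $\xi$ on $\Omega^t$, put
$$\Phi_t(\xi)=\mathrm{KL}(\xi\,\|\,\mu^t)+\lambda\,\mathbb E_f\,\mathrm{Ent}(f(\xi)).$$
Let $\nu_t$ be a minimizer and $F(t)$ the minimum. Then $F(0)=0$. Taking $\xi=\mu^t$ gives $F(t)\le\lambda\ln(gn^32^b+1)<g/5$. Also $F(t-1)\le F(t)$: condition $\nu_t$ on its last coordinate, and use the chain rule and the fact that conditioning reduces entropy.

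Let $p_f=f(\nu_t)$, and define
$$\tilde\Phi(\xi)=\Phi_t(\xi)+\lambda\,\mathbb E_f\mathrm{KL}(f(\xi)\,\|\,p_f)=\mathrm{KL}(\xi\,\|\,\mu^t)-\lambda\,\mathbb E_{f,\,x\sim\xi}\ln p_f(f(x)).$$
We have $\tilde\Phi\ge\Phi_t$, with equality at $\nu_t$, so $\nu_t$ also minimizes $\tilde\Phi$. The Gibbs variational principle gives
$$\nu_t(x)=\mu^t(x)\exp\big(F(t)+\lambda\,\mathbb E_f\ln p_f(f(x))\big)\le e^{F(t)}\mu^t(x).\tag{3}$$
Substituting this into $\tilde\Phi$ yields
$$\mathrm{KL}(\xi\,\|\,\nu_t)=\big(\Phi_t(\xi)-F(t)\big)+\lambda\,\mathbb E_f\mathrm{KL}(f(\xi)\,\|\,f(\nu_t)).\tag{4}$$
Both terms on the right are nonnegative.

Suppose that $i\in\{1,2\}$ given coordinates take the values $a_1,\dots,a_i$ with probability $p>0$ under $\nu_t$. Let $\xi$ be $\nu_t$ conditioned on this event. By (4), $\Phi_t(\xi)\le F(t)+\ln(1/p)$. Deleting the fixed coordinates only translates each $f(\xi)$, and it changes the relative entropy by $\sum_j\ln\mu(a_j)$. Hence $F(t-i)\le F(t)+\ln(1/p)+\sum_j\ln\mu(a_j)$, that is,
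$$p\le e^{F(t)-F(t-i)}\prod_j\mu(a_j).\tag{5}$$

Call $t\ge2$ *good* if $F(t)-F(t-1)\le1$ and $F(t-1)-F(t-2)\le1$. Fewer than $2g/5$ values in $[2,g]$ are not good. There are $g/2-2\ge2g/5$ disjoint pairs $\{t,g-t\}$ with $2\le t<g/2$, so in some pair both values are good. Set $\nu=\nu_t\times\nu_{g-t}$. Properties 1 and 2 follow from (3) and (5).

For property 3, split a sample of $\xi$ into its $2r$ parts. Apply (4) to the law of each part given all earlier parts, and sum by the chain rule. Conditioning only on the $f$-values of the earlier parts cannot increase the relative entropy of the $f$-values, by convexity. Adding the values of the two parts of each tuple cannot increase it either. ∎

If $f$ is deterministic and $\lambda=2$, then $f$ is constant on the support of $\nu$. Indeed, condition $\nu$ on a value of $f$ that has probability $p$. Property 3 gives $\ln(1/p)\le\frac12\ln(1/p)$, so $p=1$.

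### 5.3 Deterministic Reductions

Let $\phi$ be consistent. For disjoint cuts $T$ and $T'$, say that $T$ *beats* $T'$ if $\phi(\{T,T'\})=T$. By consistency, $\phi(\mathcal F)$ beats every other member of $\mathcal F$. In particular, beating is transitive on any three disjoint cuts.

**Claim 13.** *Let $\mathcal C_1,\mathcal C_2,\mathcal C_3$ be nonempty classes of cuts, such that cuts in different classes are disjoint. Then some cut in one class is beaten by every cut in another class.*

*Proof.* Otherwise every cut beats some cut in each other class. Choose $T\in\mathcal C_1\cup\mathcal C_2$ beating as few members of $\mathcal C_3$ as possible, say $T\in\mathcal C_1$. It beats some $Z\in\mathcal C_3$, which beats some $Y\in\mathcal C_2$. By transitivity, $T$ beats $Y$ and hence every member of $\mathcal C_3$ that $Y$ beats. It also beats $Z$, which $Y$ does not. This contradicts the choice of $T$. ∎

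*Proof of Theorem 3(2).* Put $g=48b$, and suppose the reduction makes $q\ge1$ calls with $(20g^2)^q\le n^{0.09}$. We answer the calls one at a time.

After $j$ calls we hold a pool $P_j$ of at least $(n-1)/(20g^2)^j\ge n^{0.9}$ disjoint cuts, called *atoms*. The pool $P_0$ consists of the singletons. Two atoms *conflict* if an edge of one of the perturbations so far joins them. There are at most $qn^{3/2}\le n^{1.6}$ conflicts. A *$j$-candidate* is a union of $g^{q-j}$ atoms of $P_j$ with no conflict among them after $j$ calls.

Let $h_j$ be the cut function of the $j$-th perturbation, and add its conflicts. Put $N=|P_{j-1}|$. Apply Lemma 12 to the uniform distribution on $P_{j-1}$, with $f=h_j$ and $\lambda=2$. All tuples in the support of $\nu$ have the same sum. By property 2, a tuple contains a repetition or a conflict with probability at most
$$\binom g2e^2\,\frac{N+2n^{1.6}}{N^2}<\frac12.$$
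It meets any given set of at most $N/(6g)$ atoms with probability at most $e/6<1/2$. So we can greedily choose more than $N/(6g^2)$ disjoint tuples without repetitions or conflicts. Their unions are the new atoms.

Divide the new atoms into three pools of size at least $N/(20g^2)$. Each pool contains a candidate, since $g^{q-j}$ random atoms from it have a repetition or conflict with probability at most $3g^{2q}n^{-0.2}<1$. Every candidate from these pools is a $(j-1)$-candidate. They all have the same value of $h_j$, because $h_j$ is additive over atoms that do not conflict.

By Claim 13, some candidate $D_j$ from one pool is beaten by all candidates from another. Let $P_j$ be that other pool. Answer the call with the first minimizer of $h_j$ among $D_1,\dots,D_j$.

At the end, take any $T\in P_q$ and consider the ordered family $(D_1,\dots,D_q,T)$. Every member after $D_j$ is a $j$-candidate and so ties with $D_j$ under $h_j$. All our answers are therefore correct for this family. Also $T$ beats every $D_j$, so $\phi$ selects $T$. But the answers do not depend on $T$, and $|P_q|\ge2$. This is a contradiction, so $(20g^2)^q>n^{0.09}$. ∎

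### 5.4 Randomized Reductions

A random tuple of vertices other than $s$ is *$\sigma$-spread* if each entry takes any given value with probability at most $\sigma$, and any two entries take any given values with probability at most $\sigma^2$.

An array of vertices is *proper* if its entries are distinct. Its rows then form an ordered family $\mathcal F$. A reduction *wins* on an array if the array is proper and the reduction outputs $\phi(\mathcal F)$.

*Proof of Theorem 3(1).* Let $y=\log n/\log b$. We may assume that $y$ exceeds a large constant. Suppose the reduction makes $q\le\frac13\log y$ calls. Set $\varepsilon_q=1/2$ and $k_0=r_0=1$, and for $1\le j\le q$ put
$$\varepsilon_{j-1}=\varepsilon_j^2/16,\qquad K_j=4/\varepsilon_j,\qquad k_j=K_jk_{j-1},$$
$$\lambda_j=jK_j^3k_{j-1}r_{j-1},\qquad g_j=24\lambda_jb,\qquad r_j=g_jr_{j-1}.$$
The number $\kappa=32^{2^q}$ bounds $k_q$, $e^q$ and $1/\varepsilon_0$. Hence $r_j\le24b\kappa^5r_{j-1}^2$ and $\log(\kappa k_qr_q)=O(4^q+2^q\log b)$. It follows that $\kappa k_qr_q\le n^{0.05}$.

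We prove the following statement by induction on $j$.

> Let $\mu$ be an $e^{q-j}/(n-1)$-spread distribution on tuples of $r_q/r_j$ vertices, called atoms. There is a distribution $\mathcal X$ on arrays with $k_j$ rows of $r_j$ atoms each, such that
>
> (i) $\mathcal X\le e^{jk_jr_j}\mu^{k_jr_j}$ pointwise;
>
> (ii) the vertices of the array are $e^q/(n-1)$-spread;
>
> (iii) every reduction with $j$ calls wins with probability at most $\varepsilon_j$.

For $j=0$ take $\mathcal X=\mu$. A winning output has $r_q$ vertices and contains the first entry. This has probability at most $r_qe^q/(n-1)\le\varepsilon_0$.

Let $j\ge1$ and $K=K_j$. Conditions (i) and (ii) are linear in $\mathcal X$, and there are finitely many deterministic reductions. By the minimax theorem, it suffices to find $\mathcal X$ for one given randomized reduction.

Let $H$ be its first perturbation, and put $f(a)=\sum_{v\in a}\deg_H(v)$ for an atom $a$. Apply Lemma 12 with $\lambda_j$. By property 2, the resulting $\nu$ is $e^{q-j+1}/(n-1)$-spread. The induction hypothesis for $\nu$ gives a distribution $\mathcal X'$. Let $\mathcal X$ stack $K$ independent samples of $\mathcal X'$, which we call *copies*. Condition (i) follows from property 1, and (ii) follows from independence.

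Let $J$ be the copy containing $\phi(\mathcal F)$, or a uniformly random copy if the array is improper. By symmetry, $J$ is uniform. We first bound the probability that the array is proper and the first answer lies in copy $J$.

Given $J=i$, the array is independent of $f$. Its relative entropy from independent samples of $\nu$ is at most
$$K(j-1)k_{j-1}r_{j-1}+\ln K\le\lambda_j/K^2.$$
By property 3 and Pinsker's inequality, its $f$-values are within expected statistical distance $1/K$ of those of independent samples. The latter law does not depend on $i$. Averaging over $i$, the first row minimizing $f$ lies in copy $J$ with probability at most $2/K=\varepsilon_j/2$.

On a proper array, that row is the first answer unless an edge of $H$ joins two entries. By (ii), such an edge exists with probability at most
$$(k_qr_q)^2\,n^{3/2}\,e^{2q}/(n-1)^2\le\varepsilon_j/4.$$

Now fix $i$, and consider the event that the reduction wins, $J=i$, and the first answer lies outside copy $i$. A reduction for copy $i$ alone can sample the other copies and answer the first call from them. It answers each later call by comparing its own oracle's answer with their rows, so it makes $j-1$ calls. On the event considered, this simulation is exact, and by consistency it wins on copy $i$. The event thus has probability at most $\varepsilon_{j-1}$.

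Altogether the winning probability is at most
$$\varepsilon_j/2+\varepsilon_j/4+K\varepsilon_{j-1}=\varepsilon_j,$$
which completes the induction.

Finally, take $j=q$ and let $\mu$ be uniform on $V\setminus\{s\}$. By (ii), the array is proper with probability $1-o(1)$. A reduction computing $\phi$ would win with probability at least $2/3-o(1)>\varepsilon_q$, a contradiction. ∎

## 6 Streaming, Cut Query, and Parallel Models

Algorithm 1 must generate a star, present the stitched graph to $\mathcal A$, and evaluate the cuts returned. Its own state takes $O(n)$ words. The following implementations complete the proofs of Theorem 1 and Corollary 4.

### 6.1 Sequential

A Cauchy variable is the ratio of the coordinates of a uniform point in the unit disc. Sampling these points by rejection, to precision $n^{-10}$, gives the approximations required in Section 4 with probability $1-o(1)$. This takes $O(n)$ word operations per probe, with a cut-off that is exceeded with probability $o(1)$. Stitching and evaluating a cut take $O(m+n)$ time. Each call therefore costs $O(t(n,m+n))$.

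### 6.2 Parallel

The same operations take $O(m+n\log n)$ work and polylogarithmic depth. The randomized algorithm of Anderson and Blelloch [AB23] has $O(m\log^2n)$ work and polylogarithmic depth. Making $O(\sqrt{\log n})$ calls to it gives the stated bound.

### 6.3 Streaming

We use dynamic streams in which each update carries its weight. During a pass, we scale the updates away from $s$ by $|H|+1$ and forward them to $\mathcal A$. We store the weights of the edges at $s$ and forward their stitched weights at the end of the pass. One more pass evaluates the cut returned.

An algorithm with $P$ passes and space $S$ thus gives $O((P+1)\sqrt{\log n})$ passes and space $S+\tilde O(n)$. The algorithm of Mukhopadhyay and Nanongkai [MN20] has $P=O(\log n)$ and $S=\tilde O(n)$.

### 6.4 Cut Query

The reduction knows $H$, so one query to $G$ answers one query to the stitched graph. One further query evaluates each cut returned.
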